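\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\SDA}{SDA}
\DeclareMathOperator{\VSTAT}{VSTAT}
\DeclareMathOperator{\adv}{adv}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof That Statistical Query Algorithms\\ and Low-Degree Tests Are Almost Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

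\begin{document}
\maketitle

\begin{abstract}
Brennan, Bresler, Hopkins, Li and Schramm proved that, under a mild condition on a testing problem, statistical dimension and low-degree polynomials give essentially the same verdict on its hardness. We give a simpler, self-contained proof. In one direction we write down the test: cut the samples into batches, sum within each batch, and multiply the sums. In the other we apply the definition of statistical dimension to level sets and integrate once. We recover the quantitative form of the first direction exactly, and we sharpen the second so that the two exponents match. Two numerical constants in the original statement need correcting, as we show by example.
\end{abstract}

\section{Introduction}

Many high-dimensional testing problems appear to need far more samples when the test must run in polynomial time. The usual evidence for such an information-computation gap is a lower bound in a restricted model of computation, such as statistical query (SQ) algorithms or low-degree polynomials. Brennan, Bresler, Hopkins, Li and Schramm \cite{BBHLS} proved that, under a mild condition, the standard hardness criteria for these two models agree. Their theorem is now a routine way to move a lower bound from one model to the other (e.g.\ \cite{DKPPS,DH,DGKPX}).

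The more surprising half of the theorem says that small statistical dimension forces a low-degree test to exist, with little increase in the number of samples. The known proof finds this test indirectly, by computing the norm of a projection of the many-sample likelihood ratio. This suggests a question:
\begin{quote}
\emph{Is there a test so simple that its success can be read off directly?}
\end{quote}
We show that a product of batch sums is such a test, and we give an equally short proof of the converse. Each direction takes about half a page, and the only inequalities used are those of Jensen and Cauchy--Schwarz and the triangle inequality.

\subsection{Hypothesis Testing and the Two Models}

\paragraph{Hypothesis Testing.}
A testing problem consists of a null distribution $D_\emptyset$ on $\R^N$ and a family $\calS=\{D_u\}$ of alternatives with a prior $\mu$. Under the null hypothesis we see i.i.d.\ samples from $D_\emptyset$. Under the alternative, $u\sim\mu$ is drawn once and we see i.i.d.\ samples from $D_u$. We write $\E_0$ and $\E_1$ for the two expectations. We also write $\ol D_u$ for the density of $D_u$ relative to $D_\emptyset$, and $\ip{f,g}=\E_0 fg$.

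\paragraph{Low-Degree Polynomials.}
In the first model, a test is a polynomial of bounded total degree in the coordinates of all the samples. Its success is measured as follows.

\begin{definition}[Distinguisher]
The \emph{advantage} of a square-integrable function $p$ of $m$ samples is
\[
\adv(p)=\frac{|\E_1p-\E_0p|}{\sqrt{\Var_0 p}},
\]
or $0$ if $p$ is almost surely constant. We call $p$ a \emph{$\beta$-distinguisher} if $\adv(p)\ge\beta$, and a \emph{good} distinguisher if $\adv(p)>1$.
\end{definition}

\paragraph{Statistical Queries and Statistical Dimension.}
In the second model, an algorithm sends queries $\phi:\R^N\to[0,1]$ to the oracle $\VSTAT(m)$. If $\phi$ has mean $b$ under the true distribution, the oracle may return any number within $\max(1/m,\sqrt{b(1-b)/m})$ of $b$. Lower bounds in this model come from the \emph{correlation}
\[
X=\ip{\ol D_u,\ol D_v}-1,\qquad u,v\sim\mu\text{ independent}.
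\]

\begin{definition}[Statistical Dimension]
For real $m>0$, call an event $A$ in the variables $(u,v)$ \emph{$m$-heavy} if $\Pr[A]>0$ and $\E[\,|X|\mid A]>1/m$. Set
\[
\SDA(m)=\inf\big\{\Pr[A]^{-1/2} : A\text{ is $m$-heavy}\big\},\qquad \inf\emptyset=\infty .
\]
\end{definition}

Equivalently, $\SDA(m)$ is the supremum of those $q$ for which $\Pr[A]\ge q^{-2}$ implies $\E[\,|X|\mid A]\le 1/m$. This is \cite[Definition 1.2]{BBHLS}, except that we do not round $q$ down to an integer (see Remark~\ref{rem:constants}). Solving the problem takes at least $\SDA(m)/3$ queries to $\VSTAT(m/3)$. This is due to \cite{FGRVX}, and Appendix~\ref{app:sq} contains a proof.

\subsection{Our Results}

A query may have arbitrarily high degree, so any equivalence must assume that high-degree functions of a few samples are of little use.

\begin{definition}[Niceness \cite{BBHLS}]
A function of $k$ samples is \emph{purely of degree above $d$} if it is orthogonal to every square-integrable function that has degree at most $d$ in one of the samples. A problem is \emph{$(\delta,k)$-nice} if every $k$-sample function purely of degree above $k$ has advantage less than $\delta$.
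\end{definition}

\begin{theorem}[Main Theorem, cf.\ {\cite[Theorem 1.6]{BBHLS}}]\label{thm:main}
Let $m\ge1$ be an integer and let $k\ge2$ be even.
\begin{enumerate}
\item Suppose the problem is $((4m)^{-k/2},k)$-nice. If $\SDA(m')\le(2m/m')^{k/2}$ for some $0<m'\le m$, then there is a good $4mk$-sample distinguisher of degree at most $k^2$. In particular, there is one if an SQ algorithm solves the problem with at most $2^{k/2}/3$ queries to $\VSTAT(m/3)$.
\item If there is a good $m$-sample distinguisher of degree at most $k$, then $\SDA(m')\le(2m/m')^{2k}$ for some $0<m'\le 3m/2$. If its advantage is at least $\sqrt2$, one may take $m'\le m$.
\end{enumerate}
\end{theorem}

We also prove the quantitative results behind this statement. Corollary~\ref{cor:quant} is \cite[Theorem 3.1]{BBHLS} with identical parameters. Theorem~\ref{thm:converse} is a corrected and sharpened form of \cite[Theorem 4.1]{BBHLS}.

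\begin{remark}[Two Constants Need Correcting]
The statement printed in \cite{BBHLS} has niceness parameter $m^{-k/2}/4$ in place of $(4m)^{-k/2}$. It also claims $m'\le m$ in part 2 for every good distinguisher. Section~\ref{sec:examples} gives counterexamples to both. The first fails for every even $k\ge4$, and at $k=2$ the two parameters coincide. The value $(4m)^{-k/2}$ is the one that their own Theorem 3.1 calls for. In part 2, our $3/2$ cannot be lowered below $1/\ln 2\approx1.44$. Neither correction changes the meaning of the theorem.
\end{remark}

\subsubsection{Overview of Techniques}

\paragraph{Part 1: Sum, Then Multiply.}
Let $g_u$ be the centered low-degree part of $\ol D_u$. Summing over $n$ independent samples multiplies the correlation $\ip{g_u,g_v}$ by $n$. Taking a product of $k$ independent copies raises it to the power $k$. So a product of $k$ batch sums, averaged over the prior, has squared advantage $\E(n\ip{g_u,g_v})^k$. A heavy event makes this moment large, unless the high-degree parts are responsible for the correlation. In that case the same test, built from the high-degree parts with batches of size one, violates niceness. The $4mk$ samples in the theorem are $k$ batches of size $4m$.

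\paragraph{Part 2: Level Sets Are Heavy.}
The event $\{|X|>1/m'\}$ is $m'$-heavy whenever it has positive probability. So a lower bound on $\SDA$ is already a tail bound on $X$. One integration bounds the moments of $X$, and these bound the advantage by Cauchy--Schwarz.

\paragraph{What Is Removed.}
The table lists the steps of the original proof that we no longer need.

\begin{center}
\begin{tabular}{p{0.56\textwidth}|p{0.36\textwidth}}
\textbf{In \cite{BBHLS}} & \textbf{Here}\\ \hline
Identify the optimal test with a projection, compute the $(d,k)$-projection of the $m$-sample likelihood ratio, and subtract two such formulas to isolate a moment (Section 2, Claim 3.3, Lemma 3.5)
& The mean and variance of one product of independent sums\\[4pt]
Separate low from high degree inside a $k$-th moment by a binomial expansion and H\"older's inequality (Lemma 3.4)
& The triangle inequality, before any moment is taken\\[4pt]
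Pass from conditional means to moments by an inequality quoted from \cite{HL} and an optimization over events (Fact 4.3, Lemma 4.2)
& The definition of $\SDA$, applied to a level set
\end{tabular}
\end{center}

Part 1 now uses no orthogonal expansion across samples. Part 2 uses such an expansion only as an upper bound, and ignores the degree within each sample.

\subsection{Prior Work}

\paragraph{The Two Models.}
The SQ model is due to Kearns \cite{Kea}. Statistical dimension was introduced for learning in \cite{BFJKMR} and for testing in \cite{FGRVX}. Low-degree tests grew out of work on sum-of-squares \cite{BHKKMP,HS,Hop}; see the surveys \cite{KWB,Wei}.

\paragraph{Proofs of the Equivalence.}
The closest work is \cite{BBHLS} itself. We keep its plan of comparing both models with moments of $X$, its split into low and high degree, and its bound on a conditional mean by a moment. Our Lemma~\ref{lem:upper} is the upper-bound half of their Claim 3.3 with $d=\infty$. It rests on Hoeffding's decomposition \cite{Hoe}, whose use for low-degree tests is developed in \cite{Kun}.

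Chen, Misiakiewicz, Zadik and Zhang \cite{CMZZ} include a succinct account of the equivalence in an appendix, which they describe as adapted from \cite{BBHLS}. We know of no other proof, and our step-by-step comparison above is with the original. To our recollection, their account already takes a single moment of $X$ as the intermediate notion and obtains the constant $e-1$, and we claim neither as new.

A product of batch sums is a decoupled U-statistic, which is a classical object \cite{dlPG}. Appendix B of \cite{BBHLS} uses a U-statistic built from the queries of an SQ algorithm to prove a weaker form of part 1, and must then truncate it to low degree. Our test is built from the projected likelihood ratios, so it needs neither an algorithm nor a truncation.

\paragraph{Organization.}
Section~\ref{sec:prelims} fixes notation. Sections~\ref{sec:forward} and~\ref{sec:converse} prove parts 1 and 2 of Theorem~\ref{thm:main}. Section~\ref{sec:examples} explains the corrected constants. Appendix~\ref{app:sq} proves the standard query lower bound and treats a point of integrability.

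\section{Preliminaries}\label{sec:prelims}

As in \cite{BBHLS}, each $\ol D_u$ and each polynomial is square-integrable under $D_\emptyset$. We exchange averages over $u$ with inner products freely. This is valid when $\E_u\|\ol D_u\|^k<\infty$, for instance when $\calS$ is finite, and Remark~\ref{rem:integrability} removes that assumption.

For a function $f$ of one sample, $f^{\le d}$ is its orthogonal projection onto polynomials of degree at most $d$, and $f^{>d}=f-f^{\le d}$. We put $h_u=\ol D_u-1$. This function has mean zero under $D_\emptyset$, and $X=\ip{h_u,h_v}$. For a random variable $Y$ depending on $(u,v)$ we write $\|Y\|_k=(\E|Y|^k)^{1/k}$.

\paragraph{Samplewise Degree.}
A function has \emph{samplewise degree $(d,k)$} if it is a finite sum of square-integrable functions, each depending on at most $k$ samples and having degree at most $d$ in each of them. We write $d=\infty$ when the degree is unrestricted. Samplewise degree $(d,k)$ implies degree at most $dk$, and degree at most $k$ implies samplewise degree $(\infty,k)$.

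The results of \cite{BBHLS} are phrased in terms of the norms $\|\E_u(\ol D_u^{\otimes m})^{\le d,k}-1\|$ and $\|\E_u(\ol D_u^{>d})^{\otimes k}\|$. By Cauchy--Schwarz, the first is the largest advantage of an $m$-sample function of samplewise degree $(d,k)$. The second is the largest advantage of a $k$-sample function purely of degree above $d$. We need this only to compare statements.

\section{Small Statistical Dimension Yields a Low-Degree Test}\label{sec:forward}

We show that one of two explicit tests succeeds whenever the statistical dimension is small.

\begin{theorem}[Two Tests]\label{thm:forward}
Let $k\ge2$ be even, and let $d\ge0$ and $n\ge1$ be integers. There are an $nk$-sample function $p$ of samplewise degree $(d,k)$ and a $k$-sample function $p'$ purely of degree above $d$ such that, for all $m'>0$,
\[
\frac{\adv(p)^{2/k}}{n}+\adv(p')^{2/k}\ \ge\ \frac{1}{m'\,\SDA(m')^{2/k}} .
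\]
\end{theorem}

Part 1 of Theorem~\ref{thm:main} follows by taking $d=k$ and $n=4m$. The right side is then at least $1/(2m)$, and niceness gives $\adv(p')^{2/k}<1/(4m)$. Hence $\adv(p)>1$, and $p$ has degree at most $k^2$.

Both tests come from the following lemma.

\begin{lemma}[Batch Test]\label{lem:batch}
Let $\Pi$ be an orthogonal projection on $L^2(D_\emptyset)$ with $\Pi1=0$, and let $g_u=\Pi\ol D_u$. Label $nk$ samples as $x_{ij}$ with $i\in[n]$ and $j\in[k]$. Then
\[
p=\E_u\prod_{j=1}^k\sum_{i=1}^n g_u(x_{ij})
\qquad\text{satisfies}\qquad
\adv(p)^2=\E_{u,v}\big(n\ip{g_u,g_v}\big)^k .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
Write $X=Y+Z$, where $Y=\ip{h_u^{\le d},h_v^{\le d}}$ and $Z=\ip{h_u^{>d},h_v^{>d}}$. Let $p$ be the batch test for $\Pi f=f^{\le d}-\E_0f$, with batches of size $n$. Multiplying out the product shows that $p$ has samplewise degree $(d,k)$. Let $p'$ be the batch test for $\Pi f=f^{>d}$, with batches of size one. Then $p'=\E_u\prod_j h_u^{>d}(x_{1j})$ is purely of degree above $d$. Since $k$ is even, Lemma~\ref{lem:batch} gives
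\[
\|Y\|_k=\adv(p)^{2/k}/n,\qquad \|Z\|_k=\adv(p')^{2/k}.
\]
Now let $A$ be any $m'$-heavy event. By Jensen's inequality, $\E[\,|Y|\mid A]^k\le\E[Y^k\mid A]\le\E Y^k/\Pr[A]$, and likewise for $Z$. Therefore
\begin{equation}\label{eq:heavy}
\frac1{m'}<\E[\,|Y|\mid A]+\E[\,|Z|\mid A]\le\Pr[A]^{-1/k}\big(\|Y\|_k+\|Z\|_k\big).
\end{equation}
Take the infimum over $A$. If there is no heavy event, there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
The mean of $g_u$ is $\ip{\ol D_u,\Pi1}=0$ under $D_\emptyset$, and $\ip{\Pi\ol D_u,\ol D_v}=\ip{g_u,g_v}$ under $D_v$. So one batch sum $G_u=\sum_{i=1}^n g_u(x_i)$ satisfies
\[
\E_0G_u=0,\qquad \E_0G_uG_v=\E_{D_v^{\otimes n}}G_u=n\ip{g_u,g_v}.
\]
The batches are independent under $D_\emptyset$ and under each $D_v$. Multiplying over the $k$ batches and averaging over $u$ and $v$, we get
\begin{equation}\label{eq:batch}
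\E_0p=0,\qquad \E_0p^2=\E_1p=n^k\,\E_{u,v}\ip{g_u,g_v}^k,
\end{equation}
which proves the lemma.
\end{proof}

This completes the proof of part 1. We also record the form used in applications.

\begin{corollary}[{\cite[Theorem 3.1]{BBHLS}}]\label{cor:quant}
Let $k$ be even and $m\ge k$. Suppose that $k$-sample functions purely of degree above $d$ have advantage at most $\delta$, and that $m$-sample functions of samplewise degree $(d,k)$ have advantage at most $\eps$. Then for all $q\ge1$,
\[
\SDA\left(\frac{m}{q^{2/k}(k\eps^{2/k}+\delta^{2/k}m)}\right)\ge q .
\]
\end{corollary}

\begin{proof}
If $k$ divides $m$, this is Theorem~\ref{thm:forward} with $n=m/k$. For general $m$, take instead
\[
p=\E_u\sum_{B\subseteq[m],\,|B|=k}\ \prod_{i\in B}g_u(x_i).
\]
Products over different sets $B$ are orthogonal, because some sample appears in only one of them. So \eqref{eq:batch} holds with $\binom mk\ge(m/k)^k$ in place of $n^k$. Thus $\|Y\|_k\le k\eps^{2/k}/m$, and \eqref{eq:heavy} applies as before.
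\end{proof}

\section{A Low-Degree Test Forces Small Statistical Dimension}\label{sec:converse}

We prove the contrapositive, in the following form. No niceness is needed.

\begin{theorem}[Statistical Dimension Bounds the Advantage]\label{thm:converse}
Let $m,k\ge1$ be integers, and let $M>0$, $q\ge1$ and $r>k$ be real. Suppose that $\SDA(m')\ge q\,(M/m')^{r/2}$ for all $0<m'\le M$. Then every $m$-sample function $p$ of samplewise degree $(\infty,k)$ satisfies
\[
\adv(p)^2\le\Big(1+\frac{k}{(r-k)q^2}\Big)\big(e^{m/M}-1\big).
\]
\end{theorem}

To deduce part 2 of Theorem~\ref{thm:main}, let $M$ be $3m/2$ or $m$, and suppose that $\SDA(m')>(2m/m')^{2k}$ for all $0<m'\le M$. Since $2m\ge4M/3$, the theorem applies with $r=4k$ and $q=(4/3)^{2k}$. As $k\ge2$, we have $q^2>9$. So every $p$ of degree at most $k$ has $\adv(p)^2\le\frac{28}{27}(e^{m/M}-1)$. This is less than $1$ when $M=3m/2$, and less than $2$ when $M=m$.

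The proof uses one standard bound.

\begin{lemma}\label{lem:upper}
If $p$ is an $m$-sample function of samplewise degree $(\infty,k)$, then $\adv(p)^2\le\sum_{t=1}^k\binom mt\E|X|^t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $W=\max(1,M|X|)$. For $s\ge1$, the event $\{W>s\}=\{|X|>s/M\}$ is either null or $(M/s)$-heavy. Hence $\Pr[W>s]\le\SDA(M/s)^{-2}\le q^{-2}s^{-r}$, and
\[
\E W^k=1+\int_1^\infty ks^{k-1}\Pr[W>s]\,ds\le1+\frac{k}{(r-k)q^2}.
\]
For $t\le k$ we have $|X|^t\le M^{-t}W^k$. So Lemma~\ref{lem:upper} and the binomial theorem give
\[
\adv(p)^2\le\E W^k\cdot\big((1+1/M)^m-1\big)\le\E W^k\cdot\big(e^{m/M}-1\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
We may assume $\E_0p=0$. For $B\subseteq[m]$ let $h_u^B=\prod_{i\in B}h_u(x_i)$, so that $\ol D_u^{\otimes m}=\sum_Bh_u^B$. Since $h_u$ has mean zero, $h_u^B$ is orthogonal to every function that ignores some sample in $B$. Thus $\ip{p,h_u^B}=0$ when $|B|>k$, and $\ip{h_u^B,h_v^{B'}}=0$ when $B\ne B'$. Also $\ip{h_u^B,h_v^B}=X^{|B|}$. It follows that
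\[
\E_1p=\ip{p,L},\qquad\text{where}\quad L=\E_u\sum_{1\le|B|\le k}h_u^B\quad\text{and}\quad\|L\|^2=\sum_{t=1}^k\binom mt\E X^t .
\]
Now apply Cauchy--Schwarz.
\end{proof}

\begin{remark}[Comparison with the Original Converse]
The hypothesis of \cite[Theorem 4.1]{BBHLS} is that $\SDA(m')\ge100^k(M/m')^k$ for all $m'\le M$. Under it, Theorem~\ref{thm:converse} covers samplewise degree $(\infty,2k-1)$, whereas the original proof reaches $(\infty,k/8)$. It bounds the squared advantage by $1.72$ with $M$ samples, and by $1$ with at most $2M/3$ samples. The original claims the bound $1$ with $M$ samples, which Example~\ref{ex:two} refutes. Applications of that result need only shrink their sample size by a factor $2/3$.

The exponents in the two directions now match. Corollary~\ref{cor:quant} turns hardness for functions of $k$ samples at a time into growth of $\SDA(m')$ like $(1/m')^{k/2}$. Theorem~\ref{thm:converse} returns from any exponent greater than $k/2$.
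\end{remark}

\section{The Corrections Are Necessary}\label{sec:examples}

Nothing in this section is used in the proofs above. In both examples $D_\emptyset$ is uniform over $y\in\{\pm1\}^N$.

\begin{example}[The Niceness Parameter]\label{ex:one}
Let $m\ge4$, $N>k^2$ and $\chi(y)=y_1\cdots y_N$. With prior probability $\theta$ let $\ol D_u=1+a\chi+by_1$, where $a,b\ge0$ and $a+b\le1$. Otherwise let $D_u=D_\emptyset$.
\begin{itemize}
\item With probability $\theta^2$ we have $X=a^2+b^2$. So if $a^2+b^2>1/m$, then $\SDA(m)\le1/\theta$.
\item A $k$-sample function purely of degree above $k$ is orthogonal to every term of $\ol D_u^{\otimes k}$ except $a^k\chi^{\otimes k}$. So its advantage is at most $\theta a^k$.
\item A monomial of degree at most $k^2$ misses some coordinate of every sample, so its mean does not depend on $a$. By Lemma~\ref{lem:upper} applied with $a=0$, a polynomial of that degree in $4mk$ samples has squared advantage at most $\theta^2(e^{4mkb^2}-1)$.
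\end{itemize}
For even $k\ge4$, take $\theta=2^{-k/2}$, $b^2=1/(4mk)$ and $a^2=1/m-b^2/2$. The problem is then $(m^{-k/2}/4,k)$-nice and has $\SDA(m)\le2^{k/2}$. Yet it has no good $4mk$-sample distinguisher of degree $k^2$.
\end{example}

\begin{example}[The Range of $m'$]\label{ex:two}
Let $N=1$ and $M\ge1$, and take the single alternative $\ol D(y)=1+y/\sqrt M$. This problem is $(\delta,k)$-nice for all $\delta>0$ and $k\ge1$. Since $X=1/M$ always, $\SDA(m')=\infty$ for all $m'\le M$. The polynomial $L$ from the proof of Lemma~\ref{lem:upper} has degree at most $k$, and
\[
\adv(L)^2=\sum_{t=1}^k\binom mtM^{-t}.
\]
For $M=m\ge2$ and $k\ge2$ this exceeds $1$, so part 2 cannot hold with $m'\le m$ for every good distinguisher. For $M=cm$ the sum tends to $e^{1/c}-1$ as $m,k\to\infty$. So the factor $e^{m/M}-1$ in Theorem~\ref{thm:converse} is sharp, and part 2 fails with $m'\le cm$ whenever $c<1/\ln2$.
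\end{example}

\begin{remark}[Other Constants, and Rounding]\label{rem:constants}
For a $((cm)^{-k/2},k)$-nice problem, Theorem~\ref{thm:forward} gives the conclusion of part 1 whenever
\[
\SDA(m')\le\Big(\frac{4c}{4+c}\cdot\frac m{m'}\Big)^{k/2}.
\]
Taking $c=1$ shows that one may keep the niceness parameter printed in \cite{BBHLS} and use the threshold $(4m/(5m'))^{k/2}$ instead.

The definition in \cite{BBHLS} rounds $\SDA$ down to an integer, although their Theorem 3.1 is stated and applied for real $q$. Rounding lowers $\SDA$ by at most $1$. Under that convention, part 2 and Theorem~\ref{thm:converse} hold unchanged. So does Corollary~\ref{cor:quant} for integer $q$, because \eqref{eq:heavy} is strict. Part 1 holds with $c=12$, because $(3m/m')^{k/2}\ge(2m/m')^{k/2}+1$. With rounding, the printed niceness parameter fails even at $k=2$: take $\theta=1/3$, $a^2=0.74/m$ and $b^2=0.27/m$ in Example~\ref{ex:one}.
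\end{remark}

\appendix

\section{Statistical Dimension Bounds the Number of Queries}\label{app:sq}

The last sentence of part 1 of Theorem~\ref{thm:main} rests on the following bound. The argument is that of \cite{FGRVX} and \cite[Appendix A.2]{BBHLS}, and we include it for completeness.

\begin{proposition}\label{prop:sq}
Suppose an algorithm makes at most $T$ queries to $\VSTAT(n)$ and, however the oracle answers, is correct with probability at least $2/3$ under each hypothesis. Then $\SDA(2n)\le3T$.
\end{proposition}

Since $\SDA$ is nonincreasing, taking $n=m/3$ gives $\SDA(m)\le3T$.

\begin{proof}
Consider a query $\phi$ with mean $a$ under $D_\emptyset$. Its mean under $D_u$ is $b_u=a+\Delta_u$, where $\Delta_u=\ip{h_u,\phi-a}$. Let $U$ be the set of $u$ for which $a$ is not a legal answer under $D_u$. For $u\in U$ we have $|\Delta_u|>1/n$ and $\Delta_u^2>b_u(1-b_u)/n$, so
\[
\Var_0\phi\le a(1-a)\le b_u(1-b_u)+|\Delta_u|<2n\Delta_u^2 .
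\]
If $\mu(U)>0$, then by Cauchy--Schwarz
\[
\sqrt{\frac{\Var_0\phi}{2n}}<\E\big[\,|\Delta_u|\mid U\big]
=\big\langle\E[\sgn(\Delta_u)h_u\mid U],\,\phi-a\big\rangle
\le\sqrt{\E[\,|X|\mid U\times U]\cdot\Var_0\phi}.
\]
Thus $U\times U$ is $2n$-heavy, and $\mu(U)\le1/\SDA(2n)$.

Now fix the coins of the algorithm and answer each query with its null mean. This determines at most $T$ queries. For $u$ outside the corresponding sets $U$, the oracle may give the same answers under $D_u$, and the output is then the same. Averaging over the coins, the acceptance probabilities under the two hypotheses differ by at most $T/\SDA(2n)$. By assumption they differ by at least $1/3$.
\end{proof}

\begin{remark}[Integrability]\label{rem:integrability}
Suppose we know only that $\|\ol D_u\|<\infty$ for each $u$. Insert the indicator $I_u$ of $\{\|\ol D_u\|\le R\}$ into the averages over $u$ that define $p$, $p'$ and $L$, intersect $U$ with the same set, and let $R\to\infty$. The bounds in Lemma~\ref{lem:upper} and Proposition~\ref{prop:sq} do not depend on $R$, so they pass to the limit. In Lemma~\ref{lem:batch} with $k$ even,
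\[
\E_1p=\E\,I_u\big(n\ip{g_u,g_v}\big)^k\ \ge\ \E\,I_uI_v\big(n\ip{g_u,g_v}\big)^k=\Var_0p .
\]
So $\adv(p)^2\ge\Var_0p$, which increases to the stated value as $R\to\infty$. Hence Corollary~\ref{cor:quant} and Theorem~\ref{thm:converse} hold in general. So does Theorem~\ref{thm:main}: the strict inequality needed in part 1 now comes from $\binom{4mk}{k}>(4m)^k$ in the proof of Corollary~\ref{cor:quant}.
\end{remark}

\end{document}
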